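\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,geometry,enumerate}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\TV}{d_{\mathrm{TV}}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sd}{\operatorname{sd}}

\title{The Minimal Size of a Bayesian Coreset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Bayesian coreset approximates a posterior by keeping a few likelihood factors and raising each to a data-dependent power. The number of factors that must be kept has been unknown even for linear regression, and the available lower bounds do not exceed the dimension $d$. We determine this number for a class of generalized linear models, including linear and logistic regression, with $n$ Gaussian covariate vectors. When $d\ll n\ll d^2$, every coreset with bounded Kullback--Leibler error retains a fraction $1-o(1)$ of the data. When $n\gg d^2$, the smallest coreset with error $\epsilon$ has $(1+o(1))\,d^2\log(L/\epsilon)/(4L)$ points, where $L=\log(n/d^2)$. Optimizing the weights of a uniform subsample requires order $d^2$ points and is therefore suboptimal. For arbitrary designs with small leverages, $d(d+3)/2$ points suffice, and the leading constant is optimal in the worst case. The proofs rest on a Laplace approximation that is uniform in the powers, and on a converse that remains valid when the posterior is far from Gaussian.
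\end{abstract}

\section{Introduction}\label{sec:intro}

Bayesian coresets reduce the cost of posterior computation by replacing a data set with a small weighted subset \cite{HCB16,Winter24}. The weighted posterior has the same form as the original one, so existing samplers apply to it, and the cost of a likelihood evaluation is proportional to the number of points retained. Constructions have been based on importance sampling \cite{HCB16}, sparse regression \cite{CB19}, variational inference \cite{CBe19}, and optimization of the weights of a uniform subsample \cite{CXC22,JP22,NRC22}.

All of these methods address the same problem: to find the fewest points that reproduce the posterior within a given Kullback--Leibler (KL) error. The optimal value of this problem has remained open. In a model with $d$ parameters and $n$ observations, Campbell \cite{C24} showed that at least $d$ points are needed as $n\to\infty$, and that a number polylogarithmic in $n$ is enough under an alignment condition. The known bounds leave the dependence on $d$ undetermined. In particular, they do not say whether compression is possible when $n$ is a moderate power of $d$.

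We solve this problem for regression models with Gaussian covariates. The paper makes three contributions.
\begin{enumerate}[(a)]
\item When $n\gg d^2$, we find the minimal size together with its constant (Theorem \ref{thm:sharp}). For KL error $\epsilon$ it is
\[
(1+o(1))\,\frac{d^2}{4}\,\frac{\log(L/\epsilon)}{L},\qquad L=\log\frac{n}{d^2}.
\]
The lower bound covers all nonnegative weights, however they are computed. The upper bound is attained by an explicit construction.
\item We show that a coreset of size $o(n)$ exists if and only if $n\gg d^2$, and that almost every observation must be kept when $n\ll d^2$ (Theorem \ref{thm:threshold} and Corollary \ref{cor:iff}). We also show that weight optimization on a uniform subsample needs order $\min(n,d^2)$ points (Corollary \ref{cor:sub}).
\item For arbitrary covariates and responses, we give a finite-sample error bound for a coreset of at most $d(d+3)/2$ points (Theorem \ref{thm:any}). The leading constant $1/2$ cannot be lowered in general (Proposition \ref{prop:worst}).
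\end{enumerate}

\subsection{Related work}

The closest lower bounds are those of \cite{M20}, for the Gaussian location model, and \cite{C24}, for smooth models. Both concern coresets with fewer than $d$ points. The obstruction we identify comes from the curvature of the log-likelihood and persists up to nearly $d^2$ points. On the positive side, \cite{CXC22,NRC22} obtain exact coresets in exponential families by subsampling and reweighting. For strongly log-concave models, \cite{NRC22} obtains vanishing error from a subsample of size of order $d\log n$ as $n\to\infty$, working in the span of the second-order Taylor polynomials. Corollary \ref{cor:sub} shows that such a guarantee cannot be uniform in $d$ when $n$ is polynomial in $d$.

Coresets that preserve a regression loss up to a factor $1\pm\eta$ can have size $O(d/\eta^2)$ \cite{BSS12,BDM13}. A relative error $\eta$ in each of $d$ directions costs order $d\eta^2$ in KL divergence, so these results do not give posterior approximations of subquadratic size. Carath\'eodory's theorem was used in \cite{MJF19} to compress least squares problems exactly, and Theorem \ref{thm:any} uses it in the same way.

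Several of our tools have precedents. The scale $d^2/n$ for the error of the Laplace approximation is due to \cite{K23}; see \cite{P26} for generalized linear models under leverage conditions. Log-Sobolev inequalities were applied to the Laplace approximation in \cite{KGB22}, and the self-concordance condition that we impose comes from \cite{B10}. Our construction follows the pattern of the successive encoder for sparse regression codes \cite{VST14}. It also uses the principle that rejection sampling can simulate a law at a cost exponential in its KL divergence from the proposal \cite{HJMR10}.

\subsection{Statistical model and coreset posteriors}

We observe $(x_i,y_i)\in\R^d\times\R$ for $i=1,\dots,n$ and fit a canonical generalized linear model with cumulant function $b$. Up to constants, the negative log-likelihood terms are
\[
\ell_i(\theta)=b(x_i^\top\theta)-y_ix_i^\top\theta .
\]
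The prior is $N(0,P^{-1})$ with $P\succ0$. For $w\in[0,\infty)^n$, the coreset posterior has density
\begin{equation}\label{eq:post}
\pi_w(\theta)\propto\exp\Big(-\frac12\theta^\top P\theta-\sum_{i=1}^nw_i\ell_i(\theta)\Big).
\end{equation}
It is proper because each $\ell_i$ is convex. The full posterior is $\pi=\pi_{\mathbf 1}$, and the size of the coreset is the number $|w|_0$ of nonzero weights. For $B\le n$, define
\[
m_B(\epsilon)=\min\big\{|w|_0:\ w\ge0,\ w_i=0\text{ for }i>B,\ \KL(\pi_w\|\pi)\le\epsilon\big\},
\]
with $\min\emptyset=\infty$. Thus $m_n(\epsilon)$ is the unrestricted optimum. For i.i.d.\ data, $m_B(\epsilon)$ is the optimum when points must be chosen from a uniform subsample of size $B$. In both cases the weights may depend on all $n$ observations.

\subsection{Notation and general definitions}

We write $|\cdot|$, $\|\cdot\|_\op$ and $\|\cdot\|_F$ for the Euclidean, operator and Frobenius norms. Total variation distance is $\TV\in[0,1]$, the quadratic Wasserstein distance is $W_2$, and $J(\mu,\nu)=\KL(\mu\|\nu)+\KL(\nu\|\mu)$. Products of vectors in $\R^n$ are taken coordinatewise. We set
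\[
M(v)=\sum_iv_ix_ix_i^\top,\qquad Z_i=x_ix_i^\top-\frac{|x_i|^2}{d}I,\qquad \Sigma(\theta)=\E\big[b''(x^\top\theta)xx^\top\big],
\]
where $x\sim N(0,I)$. An event holds \emph{with high probability} if its probability tends to one. Positive constants $c,C$ may change between lines. They may depend on the model and on parameters declared fixed, but not on $n$, $d$ or $w$.

\subsection{Organization}

Section \ref{sec:example} uses linear regression to explain the form of the answer. Section \ref{sec:main} states the theorems and the two Laplace-type lemmas behind them, and Section \ref{sec:disc} lists what remains open. Appendix \ref{app:main} contains the proofs, and Appendix \ref{app:tech} contains the supporting lemmas and the cited inequalities.

\section{A motivating example}\label{sec:example}

\subsection{Linear regression and matrix approximation}

For $b(t)=t^2/2$, the posterior \eqref{eq:post} is Gaussian with precision $H_w=P+M(w)$. Put $H=H_{\mathbf 1}$. When $\pi_w$ is near $\pi$, the covariance contributes about $\frac14\|H^{-1/2}H_wH^{-1/2}-I\|_F^2$ to the divergence. A coreset must therefore match about $d^2/2$ matrix entries, whereas matching the mean imposes only $d$ constraints.

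The following heuristic, which plays no part in the proofs, predicts the answer. For $m$ equally weighted Gaussian points, the squared Frobenius error is about $d^2/m$. Reducing it to order $\epsilon$ means shrinking each entry by the factor $D^{-1/2}$, where $D=d^2/(m\epsilon)$. A given subset does this with probability roughly $D^{-d^2/4}$. There are roughly $e^{mL}$ subsets, so a good one should exist when $mL\ge(d^2/4)\log D$. Solving for $m$ gives the formula in Section \ref{sec:intro}. Table \ref{tab} collects the regimes that we establish.

\begin{table}[h]
\centering
\begin{tabular}{ccc}
\toprule
Regime & Best coreset & Best weights on a uniform subsample\\
\midrule
$d\ll n\ll d^2$ & $(1-o(1))\,n$ & $(1-o(1))\,n$\\
$n\asymp d^2$ & order $n$ & order $n$\\
$n\gg d^2$ & $(1+o(1))\,d^2\log L/(4L)$ & $cd^2$ needed; any $B\gg d^2$ suffices\\
\bottomrule
\end{tabular}
\caption{Size needed for a fixed KL error with Gaussian covariates; $L=\log(n/d^2)$.}\label{tab}
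\end{table}

\subsection{A design in which selection does not help}

The saving over $d^2$ comes from having many distinct covariate vectors to choose from. It disappears for replicated designs.

\begin{Proposition}\label{prop:worst}
Let $b(t)=t^2/2$, $P=I$, $d\ge3$ and $y_i=0$ for all $i$. Let the covariates consist of $r\ge1$ copies of each vector $e_j+e_k$, $j<k$, where $e_1,\dots,e_d$ is the standard basis. Then, for every $\epsilon<10^{-4}$,
\[
m_n(\epsilon)\ge d(d-1)/2-10^4\epsilon d^2,\qquad\text{while}\qquad \max_ix_i^\top H^{-1}x_i\le\frac{2}{r(d-2)}.
\]
\end{Proposition}

\section{Results on the size of a coreset}\label{sec:main}

We treat first the regime $n\gg d^2$, then the regime $n=O(d^2)$, and finally arbitrary designs.

\subsection{The minimal size when $n\gg d^2$}

\subsubsection{Main result}

We consider a sequence of problems satisfying the following assumptions.
\begin{itemize}
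\item[\textbf{(A0)}] The function $b:\R\to\R$ is three times continuously differentiable, $b''>0$, and $|b'''|\le b''$.
\item[\textbf{(A1)}] We have $b''\le1$. The observations are i.i.d., $x_i\sim N(0,I_d)$, and given $x_i$ the response has density $\exp\{yx_i^\top\theta^*-b(x_i^\top\theta^*)\}$ with respect to a fixed measure with cumulant function $b$.
\item[\textbf{(A2)}] For a fixed $R\ge1$, we have $|\theta^*|\le R$ and $P\preceq Rd\,I$.
\item[\textbf{(A3)}] We have $d\to\infty$, $n/d\to\infty$ and $\log n\le d^{1/4}$.
\end{itemize}
Assumption \textbf{(A0)} holds for linear, logistic and Poisson regression. It implies
\begin{equation}\label{eq:sc}
e^{-|s|}\le b''(t+s)/b''(t)\le e^{|s|}.
\end{equation}
Assumption \textbf{(A1)} covers linear regression with unit noise variance and logistic regression. Any nonsingular covariance of the covariates reduces to the identity by a linear change of parameter. Assumption \textbf{(A2)} allows prior variances as small as order $1/d$, and \textbf{(A3)} allows $n=d^a$ for every $a>1$.

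\begin{Theorem}\label{thm:sharp}
Assume \textbf{(A0)}--\textbf{(A3)}. Let $B\le n$ satisfy $L:=\log(B/d^2)\to\infty$. Fix $\epsilon_0>0$, and let $\epsilon\in[d^{-1/4},\epsilon_0]$ satisfy $\log(1/\epsilon)=o(L)$. Then
\[
m_B(\epsilon)=(1+o_P(1))\,\frac{d^2}{4}\,\frac{\log(L/\epsilon)}{L}.
\]
The same holds if $\KL(\pi_w\|\pi)$ is replaced by $\KL(\pi\|\pi_w)$ or $J(\pi_w,\pi)$, or, when $\epsilon_0<1$, by $\TV(\pi_w,\pi)^2$.
\end{Theorem}

\subsubsection{Discussion}

For fixed $\epsilon$ and $n=d^a$ with $a>2$, the minimal size is asymptotic to
\[
\frac{d^2\log\log d}{4(a-2)\log d}.
\]
It does not depend on $b$ or $\theta^*$. It also decreases as $n$ grows, since a larger data set offers more candidates.

The construction in Appendix \ref{app:sharp} selects points in batches. Each batch is drawn by rejection sampling from a law tilted against the current error in the Hessian, and a last batch cancels the gradient. The procedure needs two posterior modes, one pass of rejection sampling and a linear program. It uses the law of the covariates but not the value of $\theta^*$.

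\subsection{The threshold $n\asymp d^2$}

\subsubsection{Main result}

The next theorem applies to every coreset posterior that has nonvanishing overlap with $\pi$. For $\delta\in(0,1)$, let
\[
\mathcal W_\delta=\{w\ge0:\TV(\pi_w,\pi)\le1-\delta\}.
\]

\begin{Theorem}\label{thm:threshold}
Assume \textbf{(A0)}--\textbf{(A3)} and fix $\delta\in(0,1)$.
\begin{enumerate}
\item If $n/d^2\to0$, then $\min_{w\in\mathcal W_\delta}|w|_0=(1-o_P(1))\,n$.
\item Fix $c_1,C_1>0$ and suppose that $n\ge c_1d^2$ and $B\le C_1d^2$. There is a constant $\kappa>0$ such that, with high probability, every $w\in\mathcal W_\delta$ supported on $\{1,\dots,B\}$ has $|w|_0>\kappa d^2$.
\end{enumerate}
\end{Theorem}

\begin{Corollary}\label{cor:iff}
Assume \textbf{(A0)}--\textbf{(A3)} and fix $\epsilon>0$. Then $m_n(\epsilon)/n\to0$ in probability if and only if $n/d^2\to\infty$.
\end{Corollary}

\begin{Corollary}\label{cor:sub}
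Assume \textbf{(A0)}--\textbf{(A3)}, and let $w\ge0$ range over weights supported on a uniform subsample of size $B$. If $B/d^2\to\infty$, then $\inf_wJ(\pi_w,\pi)\to0$ in probability. If $B=o(\min(n,d^2))$, then $\inf_w\TV(\pi_w,\pi)\to1$ in probability.
\end{Corollary}

\subsubsection{Discussion}

Corollary \ref{cor:sub} applies to the methods of \cite{CXC22,JP22,NRC22}, whatever optimizer is used for the weights. For $n\gg d^2$ they need at least a constant times $L/\log L$ more points than the best coreset.

The restriction to observed points is essential. In linear regression with a full-rank design, $d$ synthetic observations reproduce the posterior exactly. Theorems \ref{thm:sharp} and \ref{thm:threshold} therefore separate coresets from the pseudocoresets of \cite{M20} by a factor of nearly $d$ when $n\ge d^2$ is polynomial in $d$.

\subsection{Arbitrary designs}

\subsubsection{Main result}

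Let $\hat\theta$ be the mode of $\pi$, and put
\[
\hat q_i=b''(x_i^\top\hat\theta),\qquad H=P+M(\hat q),\qquad\tau=\max_ix_i^\top H^{-1}x_i .
\]
The following result is deterministic and allows the model to be misspecified.

\begin{Theorem}\label{thm:any}
Assume \textbf{(A0)}. There are universal constants $c_0,C>0$ such that, for every data set with $d\tau\le c_0$, some $w\ge0$ satisfies
\[
|w|_0\le d(d+3)/2\qquad\text{and}\qquad J(\pi_w,\pi)\le Cd\tau .
\]
\end{Theorem}

When $\tau$ is of order $d/n$, the error is $O(d^2/n)$ and the size does not depend on $n$. Letting $r\to\infty$ in Proposition \ref{prop:worst} shows that the constant $1/2$ is optimal as $d\to\infty$ and the tolerated error tends to zero.

\subsubsection{Laplace approximation and its converse}

Both upper bounds use the following lemma. Define the errors in the gradient and the Hessian by
\[
g_w=H^{-1/2}\sum_i(w_i-1)\nabla\ell_i(\hat\theta),\qquad E_w=H^{-1/2}M\big((w-\mathbf 1)\hat q\big)H^{-1/2}.
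\]

\begin{Lemma}\label{lem:laplace}
Assume \textbf{(A0)}. There are universal constants $c_0,C>0$ such that every $w\ge0$ with $\omega_w^2:=|g_w|^2+\|E_w\|_F^2+d\tau\le c_0$ satisfies $J(\pi_w,\pi)\le C\omega_w^2$.
\end{Lemma}

No bound on individual weights is required. The lower bounds need the reverse implication, including in regimes where neither posterior is close to Gaussian.

\begin{Lemma}\label{lem:converse}
Assume \textbf{(A0)}--\textbf{(A3)} and fix $\delta\in(0,1)$ and $c_1>0$. There is a vector $\bar q\in(0,1]^n$, depending on the data but not on $w$, such that the following hold with high probability.
\begin{enumerate}
\item We have $\|n^{-1}M(\bar q)-\Sigma(\theta^*)\|_F\le Cd/\sqrt n$. For every $s>0$, at most $Cn/s^2$ indices satisfy $\bar q_i<ce^{-s}$.
\item If $n\ge c_1d^2$, then every $w\in\mathcal W_\delta$ satisfies
\[
\big\|n^{-1}M\big((w-\mathbf 1)\bar q\big)\big\|_F\le C\big(\TV(\pi_w,\pi)+d/\sqrt n\big).
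\]
\item If $n/d^2\to0$, then every $w\in\mathcal W_\delta$ satisfies $\sum_i(w_i-1)^2\bar q_i^2\le Cn^2/d^2$.
\end{enumerate}
\end{Lemma}

\section{Discussion}\label{sec:disc}

For the regression models considered here, the size of a coreset is governed by the curvature of the log-likelihood. Compression begins at $n\asymp d^2$, and beyond that point careful selection improves on uniform subsampling by a factor of order $L/\log L$.

Three questions are left open. Our sharp constant is proved for Gaussian covariates only, and we do not know which other designs share it. In models whose individual Hessians are not of rank one, we expect the dimension of their span to replace $d^2/2$, but we have no proof. Finally, the lower bounds concern the joint posterior. Smaller coresets may suffice if only a few marginals are of interest.

\appendix

\section{Proofs of main results}\label{app:main}

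The labels (F1)--(F5) refer to the published inequalities stated in Appendix \ref{app:facts}.

\subsection{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

Put $\Lambda=\log(L/\epsilon)$. The assumptions give $L\le d^{1/4}$ and
\begin{equation}\label{eq:scales}
\Lambda\to\infty,\quad \Lambda=o(L),\quad \Lambda=O(\log d),\quad d^2/n\le e^{-L}=o(\epsilon),\quad L^2/d=o(\epsilon).
\end{equation}
All the discrepancies in the theorem are at most $J$. By the Pinsker and Bretagnolle--Huber inequalities, if one of them is at most $\epsilon$, then $\TV(\pi_w,\pi)\le\min\{\sqrt\epsilon,1-\delta\}$ for a fixed $\delta=\delta(\epsilon_0)>0$. We prove the lower bound under this last condition and the upper bound for $J$.

\paragraph{Lower bound.}
By Lemma \ref{lem:converse} and \eqref{eq:scales}, with high probability every such $w$ yields a vector $v=w\bar q/n$, with the same support, for which
\[
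\|M(v)-\Sigma(\theta^*)\|_F\le K:=C\sqrt\epsilon .
\]
Fix $\zeta\in(0,1)$ and apply Lemma \ref{lem:count} with $m=\lfloor(1-\zeta)d^2\Lambda/(4L)\rfloor$ and $\beta=\zeta/14$. Its hypotheses on $\Sigma(\theta^*)$ and $|x_i|$ follow from Lemma \ref{lem:data}. For $D=d^2/(mK^2)$ we have
\[
\log D=\Lambda-\log\Lambda+O(1),\qquad \log(5e^2B\sqrt D/m)=(1+o(1))L .
\]
The exponent in \eqref{eq:count} is therefore
\[
\frac{d^2\Lambda}{4}\big((1-\zeta)-(1-\zeta/2)+o(1)\big)\to-\infty .
\]
Hence $|w|_0>m$ for all such $w$, with high probability.

\paragraph{Upper bound.}
Fix $\rho\in(0,1/2)$ and a small constant $c_*>0$, to be chosen at the end. Let $\theta^\circ$ be the posterior mode computed from the observations with $i>n/2$. By Lemma \ref{lem:data}, with high probability both $\theta^\circ$ and $\hat\theta$ are within $C\sqrt{d/n}$ of $\theta^*$. The same lemma gives $\Sigma(\theta^\circ)=\alpha T$, where $\alpha\in[c,1]$, $cI\preceq T\preceq CI$, and $T-I$ has rank at most one. Put $q_i^\circ=b''(x_i^\top\theta^\circ)$. The points selected below have indices at most $n/2$, so they come from data independent of $\theta^\circ$.

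\medskip\noindent\textbf{Step 1: Matching the Hessian.}
Define
\[
k=\Big\lceil\frac{\rho d^2}{4(1-\rho)L}\Big\rceil,\qquad \beta=\frac{\rho}{1+\rho},\qquad s_r=\frac{2d}{\sqrt k}\,e^{-r\rho(1-\rho)/2},
\]
\[
\kappa_r=\frac{2\sqrt{(1-\rho)L}}{s_r},\qquad t_r=\frac{\beta}{1+\kappa_r}.
\]
These choices give
\begin{equation}\label{eq:tr}
t_r\le Cs_r/\sqrt L,\qquad t_r^2d^2/k\le\beta^2s_r^2/\rho,\qquad s_0\asymp\sqrt L .
\end{equation}
Extend the first $\lfloor B/4\rfloor$ observations to an infinite i.i.d.\ sequence. Scan this sequence once, using the acceptance rule of Lemma \ref{lem:tilt}, which looks only at covariates. Let $A_0$ be the average of $xx^\top$ over the first $k$ points accepted with $\Gamma=T$.

Given $A_r$, put $S_r=A_r-T$ and $\Gamma_r=T-\kappa_rS_r$. Let $Y_r$ be the average of $xx^\top$ over the next $k$ points accepted with $\Gamma=\Gamma_r$, and set $A_{r+1}=(1-t_r)A_r+t_rY_r$. Then
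\begin{equation}\label{eq:rec}
S_{r+1}=(1-\beta)S_r+t_r(Y_r-\Gamma_r).
\end{equation}
The procedure stops if it ever violates
\begin{equation}\label{eq:inv}
\|S_r\|_F\le s_r,\qquad\|S_r\|_\op\le s_rL^{-3/4}.
\end{equation}
We claim that each round preserves \eqref{eq:inv} with conditional probability at least $1-C/d$.

Suppose that \eqref{eq:inv} holds at $r$. Then Lemma \ref{lem:tilt} applies to $\Gamma_r$, and the new batch is conditionally i.i.d.\ with law $\mu_{\Gamma_r}$. Its bias satisfies $t_r\|\E Y_r-\Gamma_r\|_F\le Cs_r/L$. By \eqref{eq:tr} and \eqref{eq:rec},
\[
\E\|S_{r+1}\|_F^2\le\Big((1-\beta)^2+\frac{\beta^2}{\rho}+o(1)\Big)s_r^2=\frac{1+o(1)}{1+\rho}\,s_r^2 .
\]
As a function of the $k\times d$ matrix $X$ of accepted covariates, $\|S_{r+1}\|_F$ has gradient of norm at most $2t_r\|X\|_\op/k$. By (F1) and (F4), its variance is at most $Ct_r^2/k\le Cs_r^2/d^2$. Chebyshev's inequality now gives $\|S_{r+1}\|_F\le(1+o(1))(1+\rho)^{-1/2}s_r$ with probability at least $1-C/d$. This is at most $s_{r+1}$, because $\log(1+\rho)>\rho(1-\rho)$.

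For the operator norm, (F4) gives $\|Y_r-\Gamma_r\|_\op\le C\sqrt{d/k}+C/\sqrt L\le C/\sqrt L$ with probability at least $1-2e^{-d}$. Consequently,
\[
\|S_{r+1}\|_\op\le(1+\rho)^{-1}s_rL^{-3/4}+Cs_r/L\le s_{r+1}L^{-3/4}.
\]
This proves the claim. The same estimates give $\|S_0\|_F\le(1+o(1))d/\sqrt k$ and $\|S_0\|_\op\le C/\sqrt L$, which is \eqref{eq:inv} for $r=0$.

Stop at the first $\bar r$ with $s_{\bar r}^2\le c_*\epsilon$. Then $\bar r=(\Lambda+O(1))/(\rho(1-\rho))=O(\log d)$, so all rounds succeed with high probability. The expected number of observations scanned is at most $2(\bar r+1)ke^{(1-\rho/2)L}=o(B)$. With high probability, then, only the first $\lfloor B/4\rfloor$ are used. We have obtained $A_{\bar r}=M(v)$, where
\[
0\le v_i\le1/k,\qquad\sum_iv_i=1,\qquad\|M(v)-T\|_F\le\sqrt{c_*\epsilon}.
\]
The weight of each selected point is a deterministic function of its round.

\medskip\noindent\textbf{Step 2: Cancelling the gradient.}
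Let $G(\theta)=\sum_iv_i\nabla\ell_i(\theta)/q_i^\circ$ and $\xi_i=b'(x_i^\top\theta^*)-y_i$. Given the covariates and the selection, the $\xi_i$ are independent and centred, with variance at most one. By \eqref{eq:sc}, $1/q_i^\circ\le Ce^{|x_i^\top\theta^\circ|}$. The accepted laws are uniformly sub-Gaussian, so $|x|^2/b''(x^\top\theta^\circ)^2$ has mean at most $Cd$ under each of them. Since $\sum_iv_i^2\le1/k$, we get $|G(\theta^*)|=O_P(\sqrt{d/k})$.

On the segment from $\theta^*$ to $\hat\theta$ we have $\max_i|x_i^\top(\theta-\theta^\circ)|\le Cd/\sqrt n\to0$. By \eqref{eq:sc}, the Jacobian of $G$ on that segment lies between $0$ and $2M(v)\preceq CI$. Hence
\[
|G(\hat\theta)|=O_P\big(\sqrt{d/k}+\sqrt{d/n}\big)=O_P\big(\sqrt{L/d}\big).
\]

Let $\mathcal I$ consist of the $k$ indices following $\lfloor B/4\rfloor$, and consider the convex set
\[
\mathcal Z=\Big\{\sum_{i\in\mathcal I}u_i\nabla\ell_i(\hat\theta)/q_i^\circ:\ 0\le u_i\le1/k\Big\}.
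\]
Since $q_i^\circ\le1$ and $b''\le1$, its support function at a unit vector $e$ is at least
\[
\frac1k\sum_{i\in\mathcal I}(\xi_ix_i^\top e)_+-\Big\|\frac1k\sum_{i\in\mathcal I}x_ix_i^\top\Big\|_\op|\hat\theta-\theta^*| .
\]
The second term is $o_P(1)$. The first has mean $\frac12\E|\xi_1x_1^\top e|$, which is at least $c$. Indeed, $\E[|\xi_1|\mid x_1]$ is a positive continuous function of $x_1^\top\theta^*$, and
\begin{equation}\label{eq:half}
\mathbb P\big(|x_1^\top\theta|\le10(R+3),\ |x_1^\top e|\ge1/2\big)\ge0.6\qquad\text{for }|\theta|\le R+3,\ |e|=1 .
\end{equation}
By symmetrization and contraction, the first term deviates from its mean by $O_P(\sqrt{d/k})=o_P(1)$, uniformly in $e$. Thus $\mathcal Z$ contains a centred ball of radius $c$ with high probability.

Put $\lambda=|G(\hat\theta)|/c$. There is then a vector $u$ supported on $\mathcal I$, with $0\le u_i\le\lambda/k$, such that
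\begin{equation}\label{eq:zero}
\sum_i(v_i+u_i)\nabla\ell_i(\hat\theta)/q_i^\circ=0 .
\end{equation}
Write $M(u)=\sum_iu_iZ_i+\lambda'I$, where $0\le\lambda'\le2\lambda$. Lemma \ref{lem:gram} gives $\|\sum_iu_iZ_i\|_F\le Cd\lambda/\sqrt k=O_P(L/\sqrt d)$. Since $\|T-I\|_F\le C$, the vector $\bar v=(v+u)/(1+\lambda')$ satisfies
\begin{equation}\label{eq:vbar}
\|M(\bar v)-T\|_F\le\sqrt{c_*\epsilon}+O_P(L/\sqrt d).
\end{equation}

\medskip\noindent\textbf{Step 3: The coreset.}
Set $w_i=n\alpha\bar v_i/q_i^\circ$. By Lemma \ref{lem:data}, $H\succeq cnI$ and $d\tau\le Cd^2/n$. By \eqref{eq:zero} and $\sum_i\nabla\ell_i(\hat\theta)=-P\hat\theta$, we have $|g_w|^2\le C|P\hat\theta|^2/n\le Cd^2/n$.

Next, $|\hat q_i/q_i^\circ-1|\le2|x_i^\top(\hat\theta-\theta^\circ)|$, so Lemma \ref{lem:cs} gives
\[
\|n^{-1}M(w\hat q)-\alpha M(\bar v)\|_F^2\le Cd\,\|M(\bar v)\|_\op^2\,|\hat\theta-\theta^\circ|^2\le Cd^2/n .
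\]
Lemma \ref{lem:data} also gives $\|n^{-1}M(\hat q)-\alpha T\|_F\le Cd/\sqrt n$. Together with \eqref{eq:vbar} and \eqref{eq:scales}, these bounds yield
\[
\omega_w^2\le C_*c_*\epsilon+O_P(L^2/d+d^2/n)=\big(C_*c_*+o_P(1)\big)\epsilon,
\]
where $C_*$ does not depend on $c_*$. For small $c_*$, Lemma \ref{lem:laplace} gives $J(\pi_w,\pi)\le\epsilon$ with high probability. Finally,
\[
|w|_0\le(\bar r+2)k=(1+o(1))\,\frac{d^2\Lambda}{4(1-\rho)^2L},
\]
and $\rho$ can be taken arbitrarily small. \qed

\subsection{Proof of Theorem \ref{thm:threshold} and its corollaries}

For part 1, Lemma \ref{lem:converse} gives $\sum_{i:w_i=0}\bar q_i^2\le Cn^2/d^2$ for all $w\in\mathcal W_\delta$. Split the zero weights according to whether $\bar q_i<ce^{-s}$. Their proportion is at most $C/s^2+Ce^{2s}n/d^2$. Let $d\to\infty$ and then $s\to\infty$.

For part 2, we may enlarge $B$ to $\min(n,\lfloor C_1d^2\rfloor)$. By Lemma \ref{lem:converse}, $v=w\bar q/n$ satisfies $\|M(v)-\Sigma(\theta^*)\|_F\le K$ for a constant $K$. Apply Lemma \ref{lem:count} with $m=\lfloor\kappa d^2\rfloor$ and $\beta=1/14$. The exponent in \eqref{eq:count}, divided by $d^2$, is at most
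\[
\kappa\log\frac{5e^2C_1}{\kappa^{3/2}K}-\frac18\log\frac1{\kappa K^2}+C+o(1),
\]
which is negative for small $\kappa$.

The positive assertions of both corollaries follow from Theorem \ref{thm:sharp} with fixed $\epsilon$. For the negative assertions, pass to a subsequence along which $n/d^2$ tends to zero or is bounded away from zero, and apply part 1 or part 2. For Corollary \ref{cor:iff}, take a subsequence on which $n/d^2$ is also bounded, and use that $\KL\le\epsilon$ implies $\TV\le1-e^{-\epsilon}/2$. \qed

\subsection{Proof of Theorem \ref{thm:any} and Proposition \ref{prop:worst}}

The pairs $(\nabla\ell_i(\hat\theta),\hat q_ix_ix_i^\top)$ lie in a space of dimension $d(d+3)/2$. By Carath\'eodory's theorem for cones, their sum is a nonnegative combination of at most that many of them. The resulting weights have $g_w=0$ and $E_w=0$, so Lemma \ref{lem:laplace} proves the theorem.

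In the proposition, $H=I+r((d-2)I+\mathbf 1\mathbf 1^\top)$. Thus $r(d-2)I\preceq H\preceq2rdI$, which gives the leverage bound. If $N$ of the pairs $j<k$ receive no weight, then $H_w-H$ has $2N$ entries equal to $-r$. Hence $\|E_w\|_F^2\ge N/(2d^2)$. Both posteriors are centred Gaussians, and \cite[Theorem 1.1]{DMR} states that in this case $\TV(\pi_w,\pi)\ge\min\{1,\|E_w\|_F\}/100$. Pinsker's inequality gives $N\le10^4\epsilon d^2$. \qed

\subsection{Proof of Lemma \ref{lem:laplace}}

Use the coordinates $u=H^{1/2}(\theta-\hat\theta)$ and put $a_i=H^{-1/2}x_i$. Up to a constant, the negative log-density of $\pi_w$ is
\[
V_w(u)=g_w^\top u+\tfrac12u^\top(I+E_w)u+\sum_iw_if_i(a_i^\top u),
\]
where $f_i$ is the second-order Taylor remainder of $b$ at $x_i^\top\hat\theta$. By \eqref{eq:sc}, $|f_i'(s)|\le\frac12\hat q_is^2e^{|s|}$. Since $\sum_iw_i\hat q_ia_ia_i^\top\preceq I+E_w\preceq2I$, Lemma \ref{lem:cs} gives
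\begin{equation}\label{eq:grad}
\Big|\sum_iw_if_i'(a_i^\top u)a_i\Big|^2\le\sum_iw_i\hat q_i(a_i^\top u)^4e^{2|a_i^\top u|}.
\end{equation}

\noindent\textbf{Step 1: A moment bound.}
Let $\mathcal C$ be the class of random vectors $U$ with $\|e^\top U\|_{L^j}\le C_0j$ for all unit vectors $e$ and all $j\ge1$. By (F2), a universal $C_0$ can be chosen so that $\mathcal C$ contains every log-concave $U$ with $\sigma(U):=\sup_{|e|=1}\|e^\top U\|_{L^2}\le2$. The class is closed under convex combinations of random vectors, under any coupling.

Let $U\in\mathcal C$. For small $c_0$, expanding the exponential shows that
\[
\E(a_i^\top U)^4e^{2|a_i^\top U|}\le C|a_i|^4\le C\tau|a_i|^2 .
\]
Moreover, $\sum_iw_i\hat q_i|a_i|^2\le2d$ and $\E|E_wU|^2\le C\|E_w\|_F^2$. By \eqref{eq:grad},
\begin{equation}\label{eq:score}
\E|\nabla V_w(U)-U|^2\le C\omega_w^2\qquad\text{for all }U\in\mathcal C .
\end{equation}
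The same bound holds for $V_{\mathbf 1}$, because $\omega_{\mathbf 1}\le\omega_w$.

\medskip\noindent\textbf{Step 2: The posterior belongs to $\mathcal C$.}
For $t\in[0,1]$, let $\mu_t\propto\exp\{-(1-t)|u|^2/2-tV_w(u)\}$, and let $\gamma=\mu_0$ be the standard Gaussian law. These laws are log-concave with uniformly Gaussian tails, so $\sigma(\mu_t)$ is continuous in $t$. Whenever $\sigma(\mu_t)\le2$, (F1) and \eqref{eq:score} give $W_2(\mu_t,\gamma)\le C\omega_w\le1/2$, and hence $\sigma(\mu_t)\le3/2$. Since $\sigma(\mu_0)=1$, continuity forces $\sigma(\mu_t)\le3/2$ for all $t$.

Thus $\pi_w\in\mathcal C$ and $W_2(\pi_w,\gamma)\le C\omega_w$. The same holds for $\pi$, so $W_2(\pi_w,\pi)\le C\omega_w$.

\medskip\noindent\textbf{Step 3: The divergence.}
Let $(U_0,U_1)$ be an optimal coupling of $\pi_w$ and $\pi$, and put $U_t=(1-t)U_0+tU_1\in\mathcal C$. With $\Delta=V_w-V_{\mathbf 1}$, the normalizing constants cancel in $J$, and
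\[
J(\pi_w,\pi)=\E\Delta(U_1)-\E\Delta(U_0)=\int_0^1\E\big[\nabla\Delta(U_t)^\top(U_1-U_0)\big]\,dt\le C\omega_w^2 .
\]
The last step uses the Cauchy--Schwarz inequality and \eqref{eq:score}. \qed

\subsection{Proof of Lemma \ref{lem:converse}}

We work on the event of Lemma \ref{lem:data} and use the coordinates $u=\sqrt n(\theta-\hat\theta)$.

\medskip\noindent\textbf{Step 1: A strongly log-concave substitute for $\pi$.}
Let $V$ be the negative log-density of $\pi$, shifted so that $V(0)=0$. Then $\nabla V(0)=0$, $0\preceq\nabla^2V\preceq3I$ everywhere, and $\nabla^2V\succeq cI$ for $|u|\le2\sqrt n$. Hence $\int e^{-V}\ge1$, and $V(u)\ge c\sqrt n|u|/2$ for $|u|\ge\sqrt n$. Using $|u|\ge\sum_j|u_j|/\sqrt d$ and $n/d\to\infty$, we obtain
\[
\pi(|u|>\sqrt n)\le e^{-cn/4}\int e^{-c\sqrt n|u|/4}\,du\le e^{-cn/4}\Big(\frac{8\sqrt d}{c\sqrt n}\Big)^d\to0 .
\]
Let $\nu\propto e^{-\bar V}$, where $\bar V(u)=V(u)+(|u|-\sqrt n)_+^2$. The gradient of $\bar V$ is Lipschitz, and $cI\preceq\nabla^2\bar V\preceq5I$ almost everywhere. The density of $\nu$ dominates that of $\pi$ on $\{|u|\le\sqrt n\}$, so $\nu(S)\ge\pi(S)-o(1)$ uniformly over sets $S$.

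From now on, expectations are taken under $\nu$. Integration by parts gives $\E u^\top\nabla\bar V=d$. Therefore $\E|u|^2\le d/c$ and $\E|\theta-\theta^*|^2\le Cd/n$. Put
\[
\bar\theta=\E\theta,\qquad q_i(\theta)=b''(x_i^\top\theta),\qquad\bar q_i=\E q_i(\theta),\qquad h_i=q_i(\theta)-\bar q_i .
\]
By (F1), $x_i^\top(\theta-\bar\theta)$ is sub-Gaussian with variance proxy $Cd/n\le1$. By \eqref{eq:sc}, $\bar q_i\ge cq_i(\bar\theta)$ and $\E q_i(\theta)^2\le Cq_i(\bar\theta)^2$. Using \textbf{(A0)} and the Poincar\'e inequality, we conclude that
\begin{equation}\label{eq:curv}
\bar q_i\ge ce^{-|x_i^\top\bar\theta|},\qquad\E b'''(x_i^\top\theta)^2\le C\bar q_i^2,\qquad\E h_i^2\le C(d/n)\bar q_i^2 .
\end{equation}
The Frobenius bound in part 1 follows by averaging Lemma \ref{lem:data}(iv) over $\nu$. The counting bound follows from \eqref{eq:curv} and $\sum_i(x_i^\top\bar\theta)^2\le Cn$.

\medskip\noindent\textbf{Step 2: Anticoncentration of the log-density ratio.}
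Fix $w\in\mathcal W_\delta$ and write
\[
a=w-\mathbf 1,\qquad\eta=\TV(\pi_w,\pi),\qquad\Delta=\sum_ia_i\ell_i .
\]
Then $A:=\E\nabla_u^2\Delta=n^{-1}M(a\bar q)$. Put $F=\|A\|_F$ and $\tilde u=u-\E u$, and decompose
\[
\Delta=Q+\Psi,\qquad Q=(\E\nabla_u\Delta)^\top\tilde u+\tfrac12\tilde u^\top A\tilde u .
\]
Since $\E\nabla\Psi=0$, two applications of the Poincar\'e inequality give
\begin{equation}\label{eq:psi}
\Var\Psi\le C\,\E\|n^{-1}M(ah)\|_F^2 .
\end{equation}

We next show that $\sd Q\ge cF$. Integration by parts gives $\E[\tilde u\nabla\bar V^\top]=I$ and $\E[\nabla\bar V\nabla\bar V^\top]=\E\nabla^2\bar V\preceq5I$. Hence $\E\tilde u\tilde u^\top\succeq I/5$. The function $\Phi=\tilde u^\top A\nabla\bar V-\tr A$ has mean zero, and
\[
\E[Q\Phi]=\E[\nabla Q^\top A\tilde u]=\E|A\tilde u|^2\ge F^2/5 .
\]
By the Poincar\'e inequality, $\Var\Phi\le C\,\E|A\nabla\bar V+\nabla^2\bar VA\tilde u|^2\le CF^2$. The Cauchy--Schwarz inequality gives $\sd Q\ge cF$.

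On the other hand, $\Delta$ is nearly constant on a large set. If $\eta\le1/8$, Markov's inequality gives $|\pi_w/\pi-1|\le4\eta$ with $\pi$-probability at least $1/2$. If $\eta>1/8$, we use $\int\min(\pi,\pi_w)\ge\delta$. The sets $\{\pi_w/\pi<\delta/4\}$ and $\{\pi_w/\pi>4/\delta\}$ each contribute at most $\delta/4$ to this integral. So $\delta/4\le\pi_w/\pi\le4/\delta$ with $\pi$-probability at least $\delta/2$.

In both cases $\Delta$ is within $C\eta$ of a constant on a set of $\nu$-probability at least $\delta/4$. By Chebyshev's inequality, $Q$ is within $C(\eta+\sd\Psi)$ of a constant on a set of $\nu$-probability at least $\delta/8$. Now (F3) gives $\sd Q\le C(\eta+\sd\Psi)$, and so
\begin{equation}\label{eq:key}
F^2\le C\eta^2+C\Var\Psi .
\end{equation}

\noindent\textbf{Step 3: The case $n\ge c_1d^2$.}
Let $M_w=n^{-1}M(w\bar q)$, so that $M_w=M_{\mathbf 1}+A$ and $0\preceq M_{\mathbf 1}\preceq2I$. Apply Lemma \ref{lem:cs} with weights $w_i\bar q_i/n$ and multipliers $h_i/\bar q_i$. With \eqref{eq:curv}, this gives
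\[
\E\|n^{-1}M(wh)\|_F^2\le C\frac dn\|M_w\|_\op\tr M_w\le C\frac dn(2+F)(2d+\sqrt d\,F).
\]
The same bound holds with $\mathbf 1$ in place of $w$ on the left. By \eqref{eq:psi} and \eqref{eq:key},
\[
F^2\le C\eta^2+C\frac{d^2}n(1+F)+C\frac{d^{3/2}}nF^2 .
\]
Since $d^{3/2}/n\to0$ and $d^2/n\le1/c_1$, it follows that $F^2\le C(\eta^2+d^2/n)$. This is part 2.

\medskip\noindent\textbf{Step 4: The case $n/d^2\to0$.}
Put $\Xi=(d/n)^2\sum_ia_i^2\bar q_i^2$. The traceless part of $A$ is $n^{-1}\sum_ia_i\bar q_iZ_i$, so Lemma \ref{lem:gram} gives $\Xi\le8F^2$. Separating the traceless part of $M(ah)$ in the same way,
\[
\E\|n^{-1}M(ah)\|_F^2\le\frac{8d^2}{n^2}\sum_ia_i^2\,\E h_i^2+\frac1{n^2d}\Var\Big(\sum_ia_i|x_i|^2q_i(\theta)\Big).
\]
By \eqref{eq:curv}, the first term is at most $C(d/n)\Xi$. By the Poincar\'e inequality, Lemma \ref{lem:cs} and \eqref{eq:curv}, the variance in the second term is at most
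\[
\frac Cn\,\E\Big|\sum_ia_i|x_i|^2b'''(x_i^\top\theta)x_i\Big|^2\le Cd^2\sum_ia_i^2\bar q_i^2 .
\]
Thus $\Var\Psi\le C(d/n+1/d)\Xi=o(1)F^2$, uniformly in $w$. Now \eqref{eq:key} gives $F\le C$, and hence $\Xi\le C$. This is part 3. \qed

\section{Technical lemmas}\label{app:tech}

\begin{Lemma}\label{lem:count}
Let $x_1,\dots,x_B$ be i.i.d.\ $N(0,I_d)$. Fix $\sigma,K_0>0$ and $\beta\in(0,1/7)$, and let $\Sigma$ be deterministic with $\sigma I\preceq\Sigma\preceq I$. Suppose that $0<K\le K_0$, $1\le m\le B$ and $D:=d^2/(mK^2)\ge1$. Consider the event that $d/2\le|x_i|^2\le2d$ for all $i$ and that some $v\ge0$ with $|v|_0\le m$ satisfies $\|M(v)-\Sigma\|_F\le K$. For large $d$, its probability is at most
\begin{equation}\label{eq:count}
\exp\Big\{m\log\frac{5e^2B\sqrt D}{m}-(1-7\beta)\frac{d^2}4\log D+Cd^2\Big\}.
\end{equation}
\end{Lemma}

\begin{proof}
\textbf{Step 1: Discretization.} We use random rounding, as in Maurey's empirical method. Round each $v_i$ independently and without bias to an adjacent multiple of $h=K/(d\sqrt m)$. The rounded vector $\tilde v$ satisfies
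\[
\E\|M(\tilde v-v)\|_F^2\le m(h^2/4)(2d)^2=K^2 .
\]
Hence some $\tilde v\ge0$ on the grid, with no larger support, has $\|M(\tilde v)-\Sigma\|_F\le2K$. Taking traces gives $\sum_i\tilde v_i|x_i|^2\le d+2K\sqrt d\le2d$, so $\sum_i\tilde v_i\le4$. Since $1/(hm)=\sqrt D$, the number of choices of an $m$-set and a grid vector on it is at most
\[
\binom Bm\binom{\lfloor4/h\rfloor+m}{m}\le\Big(\frac{eB}m\Big)^m\big(5e\sqrt D\big)^m .
\]

\textbf{Step 2: A small-ball estimate.} Fix one such choice. Let $X$ be the $m\times d$ matrix of the corresponding covariates, and let $W$ be the diagonal matrix of weights. We bound the probability of
\[
\mathcal E=\big\{\|X^\top WX-\Sigma\|_F\le2K,\ \|X\|_F^2\le2md\big\}.
\]
Let $X_j$ consist of the first $j$ columns of $X$, and let $\Sigma_j$ be the leading $j\times j$ block of $\Sigma$. Define $\mathcal E_j\supset\mathcal E$ in the same way as $\mathcal E$, with $X_j$ and $\Sigma_j$. Let $z_j\in\R^j$ hold the first $j$ entries of column $j+1$ of $X^\top WX-\Sigma$. Given $X_j$, the vector $z_j$ is Gaussian with covariance $C_j=X_j^\top W^2X_j$.

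On $\mathcal E_j$, at most $16K_0^2/\sigma^2\le\beta d$ eigenvalues of $X_j^\top WX_j-\Sigma_j$ exceed $\sigma/2$ in modulus. Also, at most $2\beta d$ eigenvalues of $X_j^\top X_j$ exceed $m/\beta$. On a subspace of dimension at least $j-3\beta d$, therefore,
\[
\frac\sigma2|z|^2\le(X_jz)^\top WX_jz\le\sqrt{m/\beta}\;|z|\,|WX_jz| .
\]
It follows that $C_j$ has at least $j-3\beta d$ eigenvalues no smaller than $\sigma^2\beta/(4m)$. With $\lambda=d^2/K^2$, on $\mathcal E_j$ we obtain
\[
\E\big[e^{-\lambda|z_j|^2}\mid X_j\big]\le\det(I+2\lambda C_j)^{-1/2}\le(1+\sigma^2\beta D/2)^{-(j-3\beta d)/2}.
\]
On $\mathcal E$ we have $\sum_{j<d}|z_j|^2\le2K^2$. Conditioning successively on $X_{d-1},\dots,X_1$ gives
\[
\mathbb P(\mathcal E)\le e^{2d^2}\,\E\prod_{j<d}\mathbf 1_{\mathcal E_j}e^{-\lambda|z_j|^2}\le e^{2d^2}(1+\sigma^2\beta D/2)^{-(1-7\beta)d^2/4}.
\]
A union bound over the choices in Step 1 proves \eqref{eq:count}.
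\end{proof}

\begin{Lemma}\label{lem:tilt}
Fix $\rho\in(0,1/2)$, and let $L\to\infty$ with $L\le d^{1/4}$. Suppose that $cI\preceq T\preceq CI$ and that $T-I$ has rank at most one. Let $\Gamma=T-S$, where $S$ is symmetric and
\[
\|S\|_F\le2\sqrt{(1-\rho)L},\qquad\|S\|_\op\le2L^{-1/4}.
\]
Write $\gamma_\Gamma$ for the $N(0,\Gamma)$ density and $L'=(1-\rho/2)L$. Draw $x\sim\gamma_I$ and accept it with probability $\min\{1,e^{-L'}\gamma_\Gamma(x)/\gamma_I(x)\}$. For large $d$, uniformly in $T$ and $S$, acceptance has probability at least $e^{-L'}/2$. The law $\mu_\Gamma$ of an accepted point is symmetric and $c$-strongly log-concave, and it satisfies
\[
\|\E xx^\top-\Gamma\|_F\le C/\sqrt L,\qquad\E|x|^4=(1+o(1))d^2 .
\]
\end{Lemma}

\begin{proof}
The eigenvalues $\lambda_j$ of $\Gamma$ lie in $[c/2,2C]$. By interlacing, all but one are within $2L^{-1/4}$ of $1$. Under $\gamma_\Gamma$, the function $\log(\gamma_\Gamma/\gamma_I)$ therefore has mean
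\[
\frac12\sum_j(\lambda_j-1-\log\lambda_j)\le\Big(\frac14+o(1)\Big)\|\Gamma-I\|_F^2+C\le(1-\rho+o(1))L .
\]
Its variance is $\frac12\|\Gamma-I\|_F^2=O(L)$. By Chebyshev's inequality, it exceeds $L'$ with probability $p=O(1/L)$.

Let $\psi=\min\{1,e^{L'}\gamma_I/\gamma_\Gamma\}$. Under $\gamma_\Gamma$ we have $\E\psi\ge1-p$ and $\Var\psi\le p$. The acceptance probability is $e^{-L'}\E_{\gamma_\Gamma}\psi$, and
\[
\mu_\Gamma\propto\psi\gamma_\Gamma=\min\{\gamma_\Gamma,e^{L'}\gamma_I\}.
\]
The negative logarithm of this function is a maximum of two even, strongly convex quadratics. This gives symmetry and strong log-concavity. For symmetric $A$,
\[
\big|\E_{\mu_\Gamma}x^\top Ax-\tr(A\Gamma)\big|=\frac{|\operatorname{Cov}_{\gamma_\Gamma}(\psi,x^\top Ax)|}{\E_{\gamma_\Gamma}\psi}\le C\sqrt p\,\|A\|_F ,
\]
which is the Frobenius bound. It implies $\E|x|^2=d+O(\sqrt{dL})$, and (F1) gives $\Var|x|^2\le Cd$.
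\end{proof}

\subsection{Auxiliary lemmas}

\begin{Lemma}\label{lem:cs}
For any vectors $x_i$, weights $v_i\ge0$ and real numbers $z_i$,
\[
\Big|\sum_iv_iz_ix_i\Big|^2\le\|M(v)\|_\op\sum_iv_iz_i^2,\qquad\|M(vz)\|_F^2\le\|M(v)\|_\op\sum_iv_iz_i^2|x_i|^2 .
\]
\end{Lemma}

\begin{proof}
Pair the two sums with a unit vector $e$ and with a matrix $A$ of unit Frobenius norm, respectively. Apply the Cauchy--Schwarz inequality, noting that $\sum_iv_i(x_i^\top e)^2$ and $\sum_iv_i|Ax_i|^2$ are at most $\|M(v)\|_\op$.
\end{proof}

\begin{Lemma}\label{lem:data}
Assume \textbf{(A0)}--\textbf{(A3)}, and write $q(\theta)=(b''(x_i^\top\theta))_{i\le n}$. With high probability:
\begin{enumerate}[(i)]
\item $d/2\le|x_i|^2\le2d$ for all $i$, and $M(\mathbf 1)\preceq2nI$;
\item $M(q(\theta))\succeq cnI$ whenever $|\theta|\le R+3$;
\item $|\hat\theta-\theta^*|\le C\sqrt{d/n}$;
\item $\|n^{-1}M(q(\theta))-\Sigma(\theta^*)\|_F\le C(d/\sqrt n+\sqrt d\,|\theta-\theta^*|)$ for all $\theta$.
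\end{enumerate}
In addition, $\|\Sigma(\theta)-\Sigma(\theta')\|_F\le C\sqrt d\,|\theta-\theta'|$. For $|\theta|\le R+1$, the eigenvalues of $\Sigma(\theta)$ lie in $[c,1]$, and all but at most one of them coincide.
\end{Lemma}

\begin{proof}
Part (i) follows from chi-square tail bounds and (F4).

The events in \eqref{eq:half} belong to a class of VC dimension $O(d)$, and $n/d\to\infty$. With high probability, each of them contains at least half of the sample. With \eqref{eq:sc}, this gives (ii).

Because $b''\le1$, the residuals $\xi_i=b'(x_i^\top\theta^*)-y_i$ are conditionally sub-Gaussian with variance proxy one. The gradient $P\theta^*+\sum_i\xi_ix_i$ of the negative log-posterior at $\theta^*$ thus has norm at most $C\sqrt{nd}$ with high probability. Convexity and (ii) give (iii).

For $\theta=\theta^*$, part (iv) follows from (F4), applied to $b''(x_i^\top\theta^*)^{1/2}x_i$, and from $\|\cdot\|_F\le\sqrt d\,\|\cdot\|_\op$. For general $\theta$, Lemma \ref{lem:cs}, part (i) and $|b'''|\le1$ give
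\[
\|n^{-1}M(q(\theta)-q(\theta^*))\|_F^2\le8d\,|\theta-\theta^*|^2 .
\]

The bound $|b'''|\le1$ also gives $\|\Sigma(\theta)-\Sigma(\theta')\|_\op\le C|\theta-\theta'|$. Finally, let $\chi\sim N(0,1)$. The matrix $\Sigma(\theta)$ has eigenvalue $\E b''(|\theta|\chi)\chi^2$ along $\theta$, and eigenvalue $\E b''(|\theta|\chi)$ on the orthogonal complement.
\end{proof}

\begin{Lemma}\label{lem:gram}
Let $x_1,\dots,x_k$ be i.i.d.\ $N(0,I_d)$, with $k\to\infty$ and $k/d^2\to0$. With high probability, for all $z\in\R^k$,
\[
\frac{d^2}8|z|^2\le\Big\|\sum_iz_iZ_i\Big\|_F^2\le8d^2|z|^2 .
\]
\end{Lemma}

\begin{proof}
The Gram matrix of the $Z_i/|x_i|^2$ is $\Theta-d^{-1}\mathbf 1\mathbf 1^\top=(1-1/d)I+(\Theta-\E\Theta)$, with $\Theta$ as in (F5). Its eigenvalues are $1+o_P(1)$. With high probability, $d^2/4\le|x_i|^4\le4d^2$ for all $i$.
\end{proof}

\subsection{Cited inequalities}\label{app:facts}

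\begin{itemize}
\item[(F1)] A law $\mu\propto e^{-U}$ is $c$-strongly log-concave if $U(x)-c|x|^2/2$ is convex. Such a law and its product powers satisfy the Poincar\'e inequality $\Var f\le c^{-1}\E|\nabla f|^2$. It also satisfies $\E e^{z^\top(X-\E X)}\le e^{|z|^2/(2c)}$. For any $\mu\propto e^{-U}$ with $U$ continuously differentiable and finite second moment, the Gaussian log-Sobolev and Talagrand inequalities give $W_2(\mu,N(0,I))^2\le\E_\mu|\nabla U(X)-X|^2$. See \cite{BGL}.
\item[(F2)] (Borell's lemma; see \cite{BGVV}.) If $X$ is log-concave, then $\|z^\top X\|_{L^j}\le Cj\|z^\top X\|_{L^2}$ for all $z$ and all $j\ge1$, with $C$ universal.
\item[(F3)] (\cite[Theorem 8]{CW}.) If $\nu$ is log-concave and $Q$ is a nonzero polynomial of degree at most two, then $\nu(|Q|\le s)\le C(s/\|Q\|_{L^2(\nu)})^{1/2}$ for all $s>0$, with $C$ universal.
\item[(F4)] (\cite[Remark 5.40]{V12}.) Let $z_1,\dots,z_k\in\R^d$ be i.i.d.\ with bounded sub-Gaussian norm, and let $k\ge d$. With probability at least $1-2e^{-d}$, we have $\|k^{-1}\sum_iz_iz_i^\top-\E z_1z_1^\top\|_\op\le C\sqrt{d/k}$. Moreover, $\E\|\sum_iz_iz_i^\top\|_\op\le Ck$.
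\item[(F5)] (\cite[Section 2.2]{BMMP}.) Let $z_1,\dots,z_k$ be i.i.d.\ uniform on the unit sphere of $\R^d$, and let $\Theta_{ij}=(z_i^\top z_j)^2$. With probability at least $1-1/k-2e^{-ck}$,
\[
\|\Theta-\E\Theta\|_\op\le C\big(1/d+\sqrt k/d+k/d^2\big).
\]
\end{itemize}

\end{document}
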